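# A short proof of the Ax–Kochen–Ershov principles for semiperfect residue rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnke, Ketelsen and Vermeulen proved Ax–Kochen–Ershov principles for elementary and existential equivalence of mixed characteristic henselian fields with $\mathcal O/(p)$ semiperfect. We give a short proof in which the main lifting step needs only the binomial theorem and one ultraproduct. We also show that the value group can always be omitted from the existential principle.

## 1. Statement and context

Fix a prime $p$, and let
$$W_n(X_0,\dots,X_n)=\sum_{i=0}^n p^iX_i^{p^{n-i}}.$$
Let $K=(K,v)$ be a valued field of mixed characteristic $(0,p)$, with valuation ring $\mathcal O_K$. It interprets two structures without parameters.

* $\Gamma_K=(vK,v(p))$ is the ordered value group with a constant for $v(p)$.
* $R_K$ is the ring $\mathcal O_K/(p)$ in the language $\mathcal L_{\rm Witt}$ of [JKV]. This adds to the ring language, for each $n\ge1$, the $2n$-ary relation
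$$\ker_n(\bar x;\bar y)\iff W_{n-1}(x)\equiv W_{n-1}(y)\pmod{p^n\mathcal O_K}.$$
Here $x,y\in\mathcal O_K^n$ are arbitrary lifts of $\bar x,\bar y$.

The ring $R_K$ is *semiperfect* if its Frobenius map is surjective. An ordered abelian group is *regular* if it is elementarily equivalent to a subgroup of $\mathbb R$.

We use the usual three-sorted language of valued fields. Its embeddings are given by the field embeddings $\varphi\colon K\to L$ with $\varphi^{-1}(\mathcal O_L)=\mathcal O_K$. We write $\operatorname{Th}_\exists$ for the existential theory.

**Theorem.** *Let $(K,v)$ and $(L,w)$ be henselian valued fields of mixed characteristic $(0,p)$, with $R_K$ and $R_L$ semiperfect.*

1. *$K\equiv L$ if and only if $R_K\equiv R_L$ and $\Gamma_K\equiv\Gamma_L$. If $vK$ and $wL$ are regular, the condition $\Gamma_K\equiv\Gamma_L$ can be omitted.*
2. *$\operatorname{Th}_\exists K\subseteq\operatorname{Th}_\exists L$ if and only if $\operatorname{Th}_\exists R_K\subseteq\operatorname{Th}_\exists R_L$. These conditions imply $\operatorname{Th}_\exists\Gamma_K\subseteq\operatorname{Th}_\exists\Gamma_L$.*

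Applying (2) in both directions gives
$$K\equiv_\exists L\iff \big(R_K\equiv_\exists R_L\text{ and }\Gamma_K\equiv_\exists\Gamma_L\big)\iff R_K\equiv_\exists R_L. \tag{E}$$

### Previous results

Ax and Kochen [AK] and Ershov [Er] proved the original principle in residue characteristic zero. Anscombe, Dittmann and Jahnke [ADJ] treated finitely ramified fields by enriching the residue field. For semiperfect $\mathcal O/(p)$, Jahnke and Kartas [JK] proved principles for $\preceq$ and $\preceq_\exists$.

The best previous result is the main theorem of Jahnke, Ketelsen and Vermeulen [JKV, Theorem 3.7]. It consists of part (1), the first equivalence in (E), and the second equivalence in (E) for regular value groups. I know of no proof of it other than theirs.

### What is new

The main contribution is a simpler proof. Like [JKV], we follow the classical plan of coarsening to residue characteristic zero and lifting a map $f\colon R_K\to R_L$ to the residue fields of the coarsenings.

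The proof in [JKV] first uses the Witt addition and multiplication polynomials to interpret all the rings $\mathcal O/(p^n)$, and their transition maps, in $R_K$ without quantifiers. It then lifts $f$ to each level and verifies the ring operations and compatibility. Finally it passes to the inverse limit, identifies this limit by saturation, and checks separately that the valuation is preserved.

We construct the *graph* of the lift instead. Start with the ring of pairs $(a,b)$ such that $f(\bar a)=\bar b$. Repeatedly pass to the subring of elements $x^p+py$, and take the ultraproduct of the resulting chain. Modulo elements divisible by all powers of $p$, this is the graph. No Witt vector arithmetic, interpretation of higher residue rings, inverse limits or completeness is needed.

Both principles then follow from one comparison with a Hahn field. This removes the separate embedding lemma for henselian fields used in [JKV]. Special models take the place of the Keisler–Shelah theorem.

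The statement is also stronger, since the value group is redundant in (E) *without regularity*. In equal characteristic, the analogous independence of the value group was proved by Anscombe and Fehm [AF].

### Results used

Besides basic valuation theory, compactness and Łoś's theorem, we use three standard facts. None of them concerns mixed characteristic, and (A) and (D) are also used in [JKV].

**(A) Ax–Kochen–Ershov in residue characteristic zero** ([vdD, §7.2]; see also [Ke, Theorem 2.2]). Take two henselian valued fields of residue characteristic zero, each expanded by a predicate for a subset of its residue field. Suppose their value groups are elementarily equivalent, and so are their expanded residue fields. Then the expanded valued fields are elementarily equivalent.

**(D) Divisible groups** [Ma, §3.1]. All nontrivial divisible ordered abelian groups are elementarily equivalent.

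**(S) Special models** ([CK, §5.1], [Ho, §10.4]). All languages here are countable. Any two infinite structures have special elementary extensions of a common cardinality $\kappa$. A structure interpreted without parameters in such an extension is finite or special of cardinality $\kappa$. Suppose $M$ and $N$ have the same language and each is finite or special of cardinality $\kappa$. Then $M\equiv N$ implies $M\cong N$, and $\operatorname{Th}_\exists M\subseteq\operatorname{Th}_\exists N$ implies that $M$ embeds in $N$.

## 2. A chain of subrings

**Lemma.** *Let $C$ be a commutative ring. Put*
$$C_0=C,\qquad C_{n+1}=\{x^p+py: x,y\in C_n\}.$$
*Then $C_0\supseteq C_1\supseteq\cdots$ are subrings, and each element of $C_n$ has the form $W_n(c_0,\dots,c_n)$ with $c_i\in C$.*

*Proof.* Inductively, $C_{n+1}$ is a subring of $C_n$, because it is the preimage of the subring of $p$th powers in $C_n/pC_n$.

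We claim that for $n\geq1$ every $x\in C_n$ can be written as
$$x=c^{p^n}+pz\qquad\text{with } c\in C,\ z\in C_{n-1}.$$
For $n=1$ this is the definition. Suppose $x\in C_n$ has this form. The elements $c^{p^n}$, $pz$ and $z^p$ all lie in $C_n$, so the binomial theorem in $C_n$ gives
$$x^p\equiv c^{p^{n+1}}+p^pz^p\equiv c^{p^{n+1}}\pmod{pC_n}.$$
Hence $x^p+py\in c^{p^{n+1}}+pC_n$ for all $y\in C_n$. This is the claim for $n+1$.

The lemma now follows by induction from $W_0=X_0$ and $W_n=X_0^{p^n}+pW_{n-1}(X_1,\dots,X_n)$. ∎

It is classical that the values of $W_n$ form a ring. This is usually deduced from Witt vector arithmetic, and it is used to construct Cohen subrings [Bo, Ch. IX, §2]. We will apply the lemma to a ring of pairs.

## 3. The lift

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and denote ultrapowers by a star. We recall the standard decomposition of $K^*$, where $K$ has mixed characteristic $(0,p)$.

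Put $A=\mathcal O_K$. Let $G_K$ be the quotient of $vK^*$ by the convex hull of $\mathbb Zv(p)$. The sequence $(nv(p))_n$ shows that $G_K\neq0$.

The coarsened valuation $\dot v$ on $K^*$ with value group $G_K$ has valuation ring $A^*[1/p]$ and maximal ideal $\bigcap_m p^mA^*$. Its residue field is therefore
$$K^\circ=A^\circ[1/p],\qquad\text{where}\quad A^\circ=A^*\Big/\bigcap_m p^mA^*.$$
This field has characteristic zero. We regard it as a valued field with valuation ring $A^\circ$. The preimage of $A^\circ$ under the residue map of $\dot v$ is $A^*$.

**Proposition.** *Let $K$ and $L$ be valued fields of mixed characteristic $(0,p)$, with $R_K$ semiperfect. Every $\mathcal L_{\rm Witt}$-embedding $f\colon R_K\to R_L$ yields an embedding of valued fields $\varphi\colon K^\circ\to L^\circ$. If $f$ is an isomorphism, so is $\varphi$.*

*Proof.* Put $A=\mathcal O_K$ and $B=\mathcal O_L$. Apply the Lemma to the ring
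$$C=\{(a,b)\in A\times B: f(\bar a)=\bar b\}.$$
This ring projects onto $A$. Semiperfectness says that every element of $A$ has the form $x^p+py$ with $x,y\in A$. By induction, every $C_n$ projects onto $A$.

Let $(a,b)\in C_n$. By the Lemma, $a=W_n(x)$ and $b=W_n(y)$ for tuples $x,y$ with $f(\bar x)=\bar y$. Since $f$ is an $\mathcal L_{\rm Witt}$-embedding,
$$p^{n+1}\mid a\iff\ker_{n+1}(\bar x;\bar0)\iff\ker_{n+1}(\bar y;\bar0)\iff p^{n+1}\mid b.$$

Now form the subring
$$D=\prod_n C_n\big/\mathcal U\ \subseteq\ A^*\times B^*.$$
It projects onto $A^*$. For fixed $m\geq 1$, all but finitely many $C_n$ lie in $C_{m-1}$. So Łoś's theorem gives
$$p^m\mid a\iff p^m\mid b\qquad\text{for all }(a,b)\in D\text{ and all }m. \tag{$*$}$$

Let $D^\circ$ be the image of $D$ in $A^\circ\times B^\circ$. It is a subring that projects onto $A^\circ$. By $(*)$, one coordinate of an element of $D^\circ$ vanishes exactly when the other does. Thus $D^\circ$ is the graph of an injective ring homomorphism $\varphi\colon A^\circ\to B^\circ$.

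Inverting $p$ extends $\varphi$ to a field embedding $K^\circ\to L^\circ$. Divisibility by $p^m$ is unchanged on passing from $A^*,B^*$ to $A^\circ,B^\circ$. So $(*)$ also says, for $a\in A^\circ$, that
$$a/p^m\in A^\circ\iff\varphi(a)/p^m\in B^\circ .$$
Hence $\varphi$ is an embedding of valued fields.

If $f$ is an isomorphism, then $R_L$ is semiperfect and $C$ projects onto $B$. By symmetry $D$ projects onto $B^*$, so $\varphi$ is surjective. ∎

## 4. Proof of the Theorem

For a valued field $k$ and an ordered abelian group $H$, let $k((H))$ be the field of Hahn series $\sum_{h\in H} a_ht^h$. We give it the valuation ring
$$\Big\{\sum_{h\ge0}a_ht^h: a_0\in\mathcal O_k\Big\}.$$
An embedding $k\to k'$ of valued fields and an embedding $H\to H'$ of ordered groups induce, term by term, an embedding of valued fields $k((H))\to k'((H'))$.

For henselian $K$ we have
$$K\equiv K^\circ((H))\qquad\text{whenever } H\equiv G_K. \tag{$**$}$$
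Indeed, $\dot v$ on $K^*$ and the $t$-adic valuation on $K^\circ((H))$ are both henselian with residue field $K^\circ$. Their value groups are $G_K$ and $H$. Apply (A) with a predicate for $A^\circ\subseteq K^\circ$. The preimages of this predicate under the residue maps are the valuation rings of $K^*$ and of $K^\circ((H))$. Therefore $K\equiv K^*\equiv K^\circ((H))$.

The Theorem depends only on the theories of $K$ and $L$. We may therefore assume that $K$ and $L$ are special of the same cardinality. Then (S) applies to them, to $R_K,R_L$, and to $\Gamma_K,\Gamma_L$.

**Part (1).** If $K\equiv L$, then $R_K\equiv R_L$ and $\Gamma_K\equiv\Gamma_L$, since these structures are uniformly interpretable.

Conversely, suppose $R_K\equiv R_L$. Then $R_K\cong R_L$ by (S), so $K^\circ\cong L^\circ$ by the Proposition. It suffices to show that $G_K\equiv G_L$, because then $(**)$ gives
$$K\equiv K^\circ((G_K))\cong L^\circ((G_K))\equiv L.$$

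If $\Gamma_K\equiv\Gamma_L$, then $\Gamma_K\cong\Gamma_L$ by (S). The induced isomorphism of ultrapowers sends $v(p)$ to $w(p)$, so $G_K\cong G_L$.

Suppose instead that $vK$ and $wL$ are regular. For each $n\geq 1$, every subgroup of $\mathbb R$ satisfies
$$\forall c>0\ \forall x\ \exists y\ \ (ny\le x<ny+nc),$$
as one sees by taking $y$ to be a suitable integer multiple of $c$. So $vK^*$ and $wL^*$ satisfy these sentences too. Taking $c$ to be the value of $p$ shows that $G_K$ and $G_L$ are divisible. They are nontrivial, so $G_K\equiv G_L$ by (D).

**Part (2).** If $\operatorname{Th}_\exists K\subseteq\operatorname{Th}_\exists L$, then $K$ embeds in $L$ by (S). An embedding preserves and reflects each condition $x\in p^n\mathcal O$. It therefore induces an $\mathcal L_{\rm Witt}$-embedding $R_K\to R_L$, as well as an embedding $\Gamma_K\to\Gamma_L$. Both inclusions of existential theories follow.

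Conversely, suppose $\operatorname{Th}_\exists R_K\subseteq\operatorname{Th}_\exists R_L$. Then $R_K$ embeds in $R_L$ by (S), so $K^\circ$ embeds in $L^\circ$ by the Proposition.

With no further hypothesis, $G_K$ embeds in some $H\equiv G_L$. This is a result of Gurevich and Kokorin [GK], and we include the short argument. Take a finite system of homogeneous linear equations and strict inequalities, with integer coefficients, that is solvable in $G_K$. It is solvable in the divisible hull of $G_K$, hence in $\mathbb Q$ by (D). Clearing denominators gives a solution in $\mathbb Z$, and $\mathbb Z$ embeds in $G_L\ne0$. By compactness, the diagram of $G_K$ is consistent with the theory of $G_L$. This gives $H$.

Now $(**)$ yields
$$K\equiv K^\circ((G_K))\hookrightarrow L^\circ((H))\equiv L.$$
Hence $\operatorname{Th}_\exists K\subseteq\operatorname{Th}_\exists L$. ∎
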